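\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand\La{\mathcal L}
\newcommand\Oo{\mathcal O}
\newcommand\mm{\mathfrak m}
\newcommand\IZ{\mathbb Z}
\newcommand\IQ{\mathbb Q}
\newcommand\IR{\mathbb R}
\newcommand\IC{\mathbb C}
\newcommand\DL{(\mathrm{DL})_E}
\newcommand\ODE{(\mathrm{ODE})}
\newcommand\IFT{(\mathrm{IFT})_e}
\newcommand\IFTan{(\mathrm{IFT})_{an}}
\newcommand\LFF{(\mathrm{LFF})}
\newcommand\NC{(\mathrm{NC})}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Generic $E$-derivations: a short proof]{Generic derivations on exponential topological fields: a short proof}
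\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof that the scheme $\DL$ of Point and Regnault makes a differential exponential topological field existentially closed. It uses neither an implicit function theorem nor the absence of flat functions. Assuming the implicit function theorem, we determine exactly when the scheme axiomatizes the model companion. The condition holds in the real and $p$-adic cases, and an example shows that it cannot be omitted.
\end{abstract}
\subjclass{03C60, 03C10, 12L12, 12H05}
\keywords{exponential field, generic derivation, model companion}
\maketitle

\section{Introduction}

Let $T$ be a model-complete theory of topological fields with a possibly partial exponential $E$. Let $T_\delta$ say in addition that $\delta$ is a derivation with $\delta E(x)=E(x)\delta x$. Which axioms describe the existentially closed models of $T_\delta$?

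F.~Point and N.~Regnault proposed a scheme $\DL$. Their main theorem \cite[Theorem 4.4]{PR} has two halves. The first says that the models of $T_\delta\cup\DL$ are existentially closed. The second says that this theory is consistent, and is the model companion of $T_\delta$, under either of two hypotheses. One is the implicit function theorem $\IFT$ together with the lack of flat functions $\LFF$. The other is an analytic implicit function theorem $\IFTan$.

Say that a field satisfies $\NC$ if it is not covered by the projections of finitely many sets defined by Khovanskii systems. We prove the following.

\medskip
\noindent{\bf Theorem} (Theorem \ref{main} and Proposition \ref{flat} below).
{\em Let $T$ be a model-complete theory of topological $\La$-fields with a definable topology.
\begin{enumerate}
\item Every model of $T_\delta\cup\DL$ is existentially closed among the models of $T_\delta$. So this theory, if consistent, is model-complete.
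\item Suppose that the models of $T$ satisfy $\IFT$. Then $T_\delta\cup\DL$ is the model companion of $T_\delta$ if and only if they satisfy $\NC$.
\item For a $V$-topology, $\IFT$ and $\LFF$ imply $\NC$, provided that the field is not algebraically closed or that a definable valuation induces its topology.
\end{enumerate}}
\medskip

Part (1) is the first half exactly as stated, whereas its proof in \cite[Theorem 4.9]{PR} assumes $\IFT$ and $\LFF$.

The second half needs a correction. The proof of \cite[Lemma 3.21]{PR} takes $\NC$ to be a consequence of $\IFT$, and it is not. In section \ref{counter} we give a model-complete $T$, the theory of a complete valued field with a locally analytic exponential, for which $T_\delta\cup\DL$ is inconsistent. So the alternative with $\IFTan$ is false in the form in which \cite{PR} applies it, and (2) is the sharp statement. For $\IR$, $\IQ_p$ and $\IC_p$, condition $\NC$ follows at once by counting.

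Part (3) serves only to recover the alternative with $\LFF$. It leaves out one case, which we neither prove nor refute: algebraically closed fields whose topology is definable but comes from no definable valuation. No example in \cite{PR} is of this kind.

Our one tool is a lemma of J.~Ax on logarithmic differentials \cite{Ax}, whose short proof we include. It shows that, once some coordinates are treated as parameters, a system of exponential equations can be replaced by a regular one (Proposition \ref{normal}). Every existential statement then reduces to one explicit first-order differential system. This replaces the preparation of systems in \cite{PR}, the dimension theory of exponential algebraic closure, the ordinal complexity of $E$-polynomials, Macintyre's theorem on $E$-ideals, and Wilkie's desingularization in noetherian rings of germs. The proofs of (1) and (2) quote only textbook algebra and model theory.

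Several ideas are borrowed. The use of Ax's differentials to construct $E$-derivations is due to J.~Kirby \cite{K}, and Corollary \ref{kirby} is one inclusion of his Theorem 1.1. Axioms asking for a differential solution near an algebraic one go back to M.~Singer \cite{Si} and to N.~Guzy and Point \cite{GP}. The chain construction and the adjustment of a derivation by linear combinations are those of \cite{PR}. The passage to a rational vector field follows D.~Pierce and A.~Pillay \cite{PP}. For o-minimal $T$, A.~Fornasiero and E.~Kaplan \cite{FK} obtained a model completion for derivations compatible with all $\emptyset$-definable $C^1$-functions; see \cite{FKM} for recent work. Their setting does not include valued fields.

Section 2 contains the algebra and section 3 the topological setting. In section 4 we prove (1) and (2). Section 5 treats the examples, part (3) and the counterexample.

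\section{$E$-derivations}

\subsection{Preliminaries}
All fields have characteristic $0$. A \emph{partial $E$-field} is a field $L$ with an additive subgroup $A(L)$ and a homomorphism $E\colon A(L)\to L^\times$. An \emph{$E$-derivation} is a derivation $D$ of $L$ with $DE(a)=E(a)Da$ for all $a\in A(L)$. The $E$-derivations form an $L$-vector space.

An \emph{$E$-polynomial} over a subfield $k$ is a term built from variables and elements of $k$ with the ring operations and $E$. It defines a partial function, and it is differentiated formally by the rule $\partial E(f)=E(f)\partial f$. Letters may denote tuples. We write $|x|$ for the length of a tuple of variables and $\partial_x f$ for the Jacobian matrix. An empty determinant equals $1$. A \emph{Khovanskii set} over $k$ is a set
\[
\{a\in L^n: f(a)=0,\ \det\partial_xf(a)\neq0\},
\]
where $f$ is an $n$-tuple of $E$-polynomials over $k$ in $n$ variables $x$. Its \emph{projection} is its image under the first coordinate.

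Write $I(b/k)$ for the ideal of ordinary polynomials over $k$ vanishing at $b$, and $\Der(F/k)$ for the space of derivations of $F$ vanishing on $k$. The following is standard; see \cite[Chapter VIII]{La} and \cite[Chapter 16]{Ei}.

\begin{fact}\label{alg}
Let $F=k(b)$ with $b\in F^n$.
\begin{enumerate}
\item Every intermediate field is finitely generated over $k$, and its derivations extend to $F$.
\item The map $D\mapsto Db$ identifies $\Der(F/k)$ with the common kernel in $F^n$ of the gradients $\nabla p(b)$, $p\in I(b/k)$.
\item There are $p_1,\dots,p_e\in I(b/k)$, with linearly independent gradients at $b$, such that each $p\in I(b/k)$ satisfies $qp\in(p_1,\dots,p_e)$ for some polynomial $q$ with $q(b)\ne0$. In particular, $p_1,\dots,p_e$ suffice in (2).
\end{enumerate}
\end{fact}

\subsection{A lemma of Ax}

\begin{notation}\label{setup}
Let $k\subseteq F$ be subfields of a partial $E$-field $L$, with $F$ finitely generated over $k$. Let $\Gamma$ be a finitely generated subgroup of $A(L)$ such that $\Gamma\cup E(\Gamma)\subseteq F$. For $\gamma\in\Gamma$ and a derivation $D$, put
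\[
\omega_\gamma(D):=\frac{DE(\gamma)}{E(\gamma)}-D\gamma .
\]
This is additive in $\gamma$ and linear in $D$. Set
\begin{align*}
\Delta&:=\{D\in\Der(F/k):\omega_\gamma(D)=0\text{ for all }\gamma\in\Gamma\},\\
C&:=\{y\in F: Dy=0\text{ for all }D\in\Delta\}.
\end{align*}
The field $C$ contains $k$ and is relatively algebraically closed in $F$. For $\gamma\in\Gamma$, we have $\gamma\in C$ if and only if $E(\gamma)\in C$.
\end{notation}

The next lemma and its argument come from the proof of \cite[Theorem 3]{Ax}.

\begin{lemma}\label{ax}
If $\gamma_1,\dots,\gamma_r\in\Gamma$ are $\IQ$-linearly independent modulo $C$, then the forms $\omega_{\gamma_1},\dots,\omega_{\gamma_r}$ are $F$-linearly independent on $\Der(F/C)$.
\end{lemma}

\begin{proof}
Otherwise take a nontrivial relation $\sum\lambda_i\omega_{\gamma_i}=0$ with as few nonzero coefficients as possible, one of them equal to $1$. For $D\in\Delta$ and $D'\in\Der(F/C)$, direct computation gives
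\[
\omega_\gamma([D,D'])=D(\omega_\gamma(D'))-D'(\omega_\gamma(D))=D(\omega_\gamma(D')).
\]
Since $[D,D']\in\Der(F/C)$, applying $D$ to $\sum\lambda_i\omega_{\gamma_i}(D')=0$ yields the shorter relation $\sum (D\lambda_i)\omega_{\gamma_i}=0$. Hence all $\lambda_i$ lie in $C$.

Let $\mu_1,\dots,\mu_s$ be a $\IZ$-basis of the additive group generated by the $\lambda_i$. The relation becomes $\sum\mu_j\omega_{\eta_j}=0$, where each $\eta_j$ is a nontrivial integer combination of the $\gamma_i$. So $y:=E(\eta_1)$ is transcendental over $C$. Complete it to a transcendence basis $(y,y')$ of $F/C$, and let $C'$ be an algebraic closure of $C(y')$. By Puiseux's theorem, $F$ embeds over $C(y')$ in $C'((X))$ with $y=X^e$ for some $e\geq1$.

The relation holds for every $C$-derivation $F\to C'((X))$, as one sees by composing with the $F$-linear maps $C'((X))\to F$. Apply it to $d/dX$ and take the coefficient of $X^{-1}$. This gives $\sum\mu_j\ord E(\eta_j)=0$. As $\ord E(\eta_1)=e\neq 0$, this contradicts the independence of the $\mu_j$.
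\end{proof}

\subsection{Khovanskii systems}
Keep Notation \ref{setup}. The \emph{equations} of a tuple $a$ in $F$ are the polynomials in $I(a/k)$, together with all $x_j-E(x_i)$ such that $a_i\in\Gamma$ and $a_j=E(a_i)$. Let $Z(a)$ be the set of their common zeros in $L$. Finitely many of them define it, by Hilbert's basis theorem.

\begin{proposition}\label{normal}
There are tuples $c$ and $b$ with $C=k(c)$ and $F=k(b)$, beginning with any prescribed tuples from $C$ and from $F$, such that the following hold. We use variables $u$ for $c$ and $x$ for $b$.
\begin{enumerate}
\item Some tuple $f(u)$ of $|u|$ equations of $c$ satisfies $\det\partial_uf(c)\ne0$.
\item There are a partition $x=(t,z)$, a tuple $h(u,x)$ of $|z|$ equations of $(c,b)$ with $\det\partial_zh(c,b)\neq0$, and $q\in k[u,x]$ with $q(c,b)\ne0$, such that in $L$
\[
c'\in Z(c),\quad h(c',b')=0,\quad q(c',b')\neq0\quad\Longrightarrow\quad(c',b')\in Z(c,b).
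\]
\end{enumerate}
\end{proposition}

\begin{proof}
The group $\Gamma/(\Gamma\cap C)$ is torsion-free. So $\Gamma$ has a basis $\gamma_1,\dots,\gamma_s$ in which $\gamma_1,\dots,\gamma_r$ are $\IQ$-linearly independent modulo $C$ and the others lie in $C$. Choose the generating tuples so that $\gamma_i$, $E(\gamma_i)$ and $E(-\gamma_i)$ occur in $b$ for $i\le r$, and in $c$ for $i>r$.

(1) Let $v\in C^{|u|}$ be killed by the gradients at $c$ of all equations of $c$. It suffices to show that $v=0$. By Fact \ref{alg}, $v=Dc$ for some $D\in\Der(F/k)$, and the exponential equations give $\omega_{\gamma_i}(D)=0$ for $i>r$. By Lemma \ref{ax}, there is $D'\in\Der(F/C)$ with $\omega_{\gamma_i}(D')=\omega_{\gamma_i}(D)$ for $i\le r$. Then $D-D'\in\Delta$, so $v=(D-D')c=0$.

(2) Apply Fact \ref{alg}(3) to $b$ over $C$. After clearing denominators, the resulting polynomials are $p_1(c,x),\dots,p_e(c,x)$ with $p_j\in k[u,x]$. Let $h$ consist of the $p_j$ and of the $r$ exponential equations for $\gamma_1,\dots,\gamma_r$. The $x$-gradients of the $p_j$ at $(c,b)$ are independent, with common kernel $\{Db: D\in\Der(F/C)\}$. On this kernel the other $r$ gradients are the forms $E(\gamma_i)\omega_{\gamma_i}$, which are independent by Lemma \ref{ax}. So $\partial_xh(c,b)$ has independent rows, and we choose $z$ to give a nonzero maximal minor.

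For $p\in I(c,b/k)$, Fact \ref{alg}(3) gives, after clearing denominators, some $q_p\in k[u,x]$ with $q_p(c,b)\ne0$ such that $q_pp$ lies in the ideal generated by $I(c/k)$ and the $p_j$. Let $q$ be the product of the $q_p$ over a finite set of generators of $I(c,b/k)$.

If $(c',b')$ satisfies the three conditions, it is therefore a zero of $I(c,b/k)$. So $(c,b)\mapsto(c',b')$ defines a $k$-algebra homomorphism $\sigma\colon k[c,b]\to L$. The $\gamma\in\Gamma$ with $\sigma\gamma\in A(L)$ and $E(\sigma\gamma)=\sigma E(\gamma)$ form a subgroup. It contains $\gamma_i$ for $i\le r$ because $h(c',b')=0$, and for $i>r$ because $c'\in Z(c)$. Hence it is $\Gamma$, and $(c',b')\in Z(c,b)$.
\end{proof}

\begin{corollary}\label{kirby}
Let $k$ be a subfield of $L$, and suppose that $s\in L$ lies in the projection of no Khovanskii set over $k$. Then some $E$-derivation $D$ of $L$ vanishes on $k$ and has $Ds=1$.
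\end{corollary}

\begin{proof}
The requirements form a system of linear equations over $L$ in the unknowns $Dy$, $y\in L$. So it suffices to solve each finite subsystem. For suitable $F\ni s$ and $\Gamma$ as in Notation \ref{setup}, such a subsystem mentions only elements of $F$, and the rule for $E$ only on $\Gamma$. Proposition \ref{normal}(1) shows that $s\notin C$. Hence some $D\in\Delta$ has $Ds=1$.
\end{proof}

\section{Topological exponential fields}

\subsection{Topological $E$-fields}
The language $\La$ consists of the field operations, $E$, and relation symbols, one of which names the domain of $E$. A \emph{topological $\La$-field} is a partial $E$-field $K$, viewed as an $\La$-structure, with a non-discrete Hausdorff field topology such that:
\begin{itemize}
\item the instances of a fixed $\La$-formula form a basis of neighbourhoods of $0$;
\item $E$ is continuous on its domain;
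\item every relation, and every complement of a relation, is the union of an open set and the zero set of finitely many $E$-polynomials over $K$.
\end{itemize}
In \cite{PR} the function $E$ is moreover $C^1$, and the topology is a $V$-topology, that is, it comes from an absolute value or a valuation. Sections 3 and 4 do not need this.

\subsection{Implicit functions and coverings}

\begin{definition}
The field $K$ satisfies $\IFT$ if the following holds. Let $h(t,z)$ be a tuple of $|z|$ $E$-polynomials over $K$, with $h(a,b)=0$ and $\det\partial_zh(a,b)\ne0$. Then, for some neighbourhoods $U$ of $a$ and $U'$ of $b$, the zero set of $h$ in $U\times U'$ is the graph of a continuous map $U\to U'$.

The field $K$ satisfies $\NC$ if it is not the union of the projections of finitely many Khovanskii sets over $K$.
\end{definition}

Both are first-order schemes. We have kept only the part of \cite[Definition 3.14]{PR} that we use. It implies that Khovanskii sets are discrete. Applied to $z-E(t)$, it also shows that the subgroup $A(K)$ is open, and hence closed.

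\begin{lemma}\label{free}
Let $L$ be a topological $\La$-field satisfying $\NC$, with an $E$-derivation $\delta$. Let $K$ be a subfield such that $L$ is $|K|^+$-saturated. Then every nonempty open $U\subseteq L^n$ contains a point $\tau$ with the following property: for each $v\in L^n$, some $E$-derivation of $L$ agrees with $\delta$ on $K$ and sends $\tau$ to $v$.
\end{lemma}

\begin{proof}
We may assume that $U=U_1\times\dots\times U_n$. Suppose that $\tau_1,\dots,\tau_{i-1}$ have been chosen. By $\NC$, saturation and Corollary \ref{kirby}, some nonzero $E$-derivation $D_i$ vanishes on $K(\tau_1,\dots,\tau_{i-1})$. The set $U_i$ generates the field $L$, because each $y$ equals $(y\varepsilon)/\varepsilon$, with $\varepsilon$ and $y\varepsilon$ in $U_i-U_i$ for small $\varepsilon\neq0$. So we can choose $\tau_i\in U_i$ with $D_i\tau_i\ne0$. The matrix $(D_i\tau_j)$ is triangular and invertible. Hence a suitable $\delta+\sum\lambda_iD_i$ sends $\tau$ to $v$.
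\end{proof}

\section{Topological differential exponential fields}

Let $T$ be a model-complete theory of topological $\La$-fields. We write $K_\delta$ for an expansion of $K\models T$ by an $E$-derivation, and $T_\delta$ for the theory of these expansions.

\subsection{The scheme $\DL$}
Let $x^0,\dots,x^m$ be tuples of variables of equal length, with $m\ge1$. Let $w$ be a further tuple and $z$ a subtuple of $x^m$. For a tuple $h(x^0,\dots,x^m,w)$ of $|z|$ $E$-polynomials over $K$, let $V^{reg}_z(h)$ be the set where $h=0$ and $\det\partial_zh\ne0$. Consider the statement
\begin{equation}\tag{$*$}
\text{the points of $V^{reg}_z(h)$ of the form $(\alpha,\delta\alpha,\dots,\delta^m\alpha,\beta)$ are dense in it.}
\end{equation}
The scheme $\DL$ consists of the statements $(*)$ in which $h$ comes from a \emph{well-prepared} system \cite[Definitions 4.1 and 4.2]{PR}. We need only the trivial case of that notion. If $m=1$, $w$ is empty, $z=x^1$, and all zeros of $h$ lie in $V_z^{reg}(h)$, then the system $h=0$ is well prepared. (In the notation of \cite{PR}, the Khovanskii formula and the tuple $\bar j$ are empty, as in \cite[Remark 4.3]{PR}.)

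We shall work with an equivalent scheme.

\begin{definition}
The field $K_\delta$ satisfies $\ODE$ if the following holds. Let $h(t,z)$ be a tuple of $|z|$ $E$-polynomials, and $g(t,z)$ a tuple of $|t|$ rational functions, both over $K$. Let $b$ be a point at which $g$ is defined, $h=0$ and $\det\partial_zh\ne0$. Then every neighbourhood of $b$ contains a point $(\tau,\zeta)$ with
\[
h(\tau,\zeta)=0,\qquad \delta\tau=g(\tau,\zeta).
\]
\end{definition}

\begin{lemma}\label{equiv}
The scheme $\ODE$ implies every statement $(*)$, and $\DL$ implies $\ODE$. So the two schemes are equivalent.
\end{lemma}

\begin{proof}
Given a point of $V^{reg}_z(h)$, fix $w$ and the variables of $x^m$ outside $z$ at their values at that point. Apply $\ODE$ with $t=(x^0,\dots,x^{m-1})$ and $g=(x^1,\dots,x^m)$. The determinant stays nonzero by continuity. This proves $(*)$.

Now assume $\DL$, and let $h,g,b$ be as in $\ODE$. Write $g=G/q$, with polynomials $G$ and $q$ such that $q(b)\ne0$. Take $x^0=(t,v,v_0)$ and $x^1=(y,z,z_0)$, where $v,v_0,y,z_0$ are new variables with $|v|=|z|$ and $|y|=|t|$. Consider the system
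\[
h(t,z)=0,\qquad q(t,z)\,y=G(t,z),\qquad z_0\,q(t,z)\det\partial_zh(t,z)=1.
\]
Its Jacobian matrix with respect to $(z,y,z_0)$ is block triangular and invertible at every zero, so the system is well prepared. The point $b$ extends to a zero, with $v$ and $v_0$ arbitrary. By $\DL$ there are arbitrarily close zeros with $\delta x^0=x^1$. These satisfy $\delta t=y=g(t,z)$.
\end{proof}

\subsection{The model companion}

\begin{theorem}\label{main}
Every model of $T_\delta\cup\DL$ is existentially closed among the models of $T_\delta$. In particular, this theory is model-complete if it is consistent.

Suppose that the models of $T$ satisfy $\IFT$. Then $T_\delta\cup\DL$ is the model companion of $T_\delta$ if and only if they satisfy $\NC$.
\end{theorem}

By Lemma \ref{equiv} and Robinson's test, this follows from the next two propositions. Every model of $T$ carries the zero derivation, so a model companion of $T_\delta$ is consistent whenever $T$ is.

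\begin{proposition}\label{embed}
Suppose that the models of $T$ satisfy $\IFT$. Then every model of $T_\delta$ embeds in a model of $T_\delta\cup\ODE$ if and only if all models of $T$ satisfy $\NC$.
\end{proposition}

\begin{proof}
Assume $\NC$. Let $K_\delta\models T_\delta$, let $h,g,b$ over $K$ be as in $\ODE$, and let $W$ be a basic neighbourhood of $b$. Take a $|K|^+$-saturated elementary extension $L_\delta$ of $K_\delta$. By $\IFT$ in $L$, there is a nonempty open set $U$ such that each $\tau\in U$ extends to a zero $(\tau,\zeta)\in W(L)$ of $h$ at which $g$ is defined. Choose $\tau\in U$ by Lemma \ref{free}. Replace the derivation of $L$ by one that agrees with $\delta$ on $K$ and sends $\tau$ to $g(\tau,\zeta)$. This solves the given instance in an extension of $K_\delta$.

Extensions between models of $T$ are $\La$-elementary. So solutions persist in further extensions, and the models of $T_\delta$ are closed under unions of chains. Solve all instances over $K$ along a chain, and repeat this $\omega$ times. The union satisfies $\ODE$.

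Conversely, suppose that $K\models T$ fails $\NC$, and give it the zero derivation. Any extension $L_\delta\models T_\delta$ is $\La$-elementary, so the same finitely many systems cover $L$. At a point $a$ of the Khovanskii set of such a system $f$, the chain rule gives $\partial_xf(a)\,\delta a=0$, whence $\delta a=0$. So $\delta=0$ on $L$, whereas $\ODE$ requires a solution of $\delta t=1$.
\end{proof}

\begin{proposition}\label{ec}
Let $K_\delta\subseteq L_\delta$ be models of $T_\delta$. If $K_\delta$ satisfies $\ODE$, then it is existentially closed in $L_\delta$.
\end{proposition}

\begin{proof}
We have $K\preceq L$ in $\La$. So in $L$, as in $K$, each relation or complement of a relation is the union of its interior and a zero set of $E$-polynomials over $K$. Take an existential sentence over $K$ that holds in $L_\delta$. Select the alternatives satisfied by a witness, and name all subterms by new variables. It then suffices to solve in $K$ a finite system $\Sigma$ that has a solution $b_0$ in $L$ and consists of:
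\begin{itemize}
\item polynomial equations over $K$, and equations $x_j=E(x_i)$;
\item one open $\La(K)$-definable condition;
\item equations $x_j=\delta x_i$.
\end{itemize}

Let $k=K$ and $F=K(b_0)$. Let $\Gamma$ be generated by the entries of $b_0$ to which $\Sigma$ applies $E$. Take $c,b,f,h,q$ and $x=(t,z)$ from Proposition \ref{normal}, with $b$ extending $b_0$, and put $a=(c,b)$.

Choose an $F$-linear map $\rho\colon L\to F$ with $\rho(1)=1$, and let $D=\rho\circ\delta|_F$. This is a derivation of $F$, and $DE(\gamma)=E(\gamma)D\gamma$ for $\gamma\in\Gamma$. It agrees with $\delta$ at every $y\in F$ with $\delta y\in F$. In particular it extends $\delta|_K$, and $b_0$ satisfies the differential equations of $\Sigma$ with $D$ in place of $\delta$. Write $Da=g(a)$, where $g$ is a tuple of rational functions over $K$. Multiplying $q$ by their denominators, we may assume that these divide $q$. Then the ring $R=K[a,1/q(a)]$ is stable under $D$.

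Since $K\preceq L$, there is a point $(c',b')\in Z(a)$ with coordinates in $K$ at which
\begin{equation}\label{open}
\text{the open condition of $\Sigma$ holds and}\quad q\cdot\det\partial_uf\cdot\det\partial_zh\ne0 .
\end{equation}
Apply $\ODE$ at $b'$ to $h(c',t,z)$ and to the $t$-components $g_t(c',t,z)$ of $g$. We obtain a point $\alpha=(c',\tau,\zeta)$ in $K$, close enough to $(c',b')$ to satisfy \eqref{open}, with $h(\alpha)=0$ and $\delta\tau=g_t(\alpha)$. By Proposition \ref{normal}(2), $\alpha\in Z(a)$. So $\alpha$ satisfies every condition of $\Sigma$ not involving $\delta$, and $a\mapsto\alpha$ defines a $K$-algebra homomorphism $\sigma\colon R\to K$.

It remains to show that $\epsilon:=\delta\sigma-\sigma D$ vanishes on $a$, for then $Da_i=a_j$ implies $\delta\alpha_i=\alpha_j$. The map $\epsilon$ is additive, vanishes on $K$, and satisfies $\epsilon(yy')=\sigma(y)\epsilon(y')+\sigma(y')\epsilon(y)$. Hence
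\[
\nabla p(\alpha)\cdot\epsilon(a)=\epsilon(p(a))=0\qquad\text{for }p\in I(a/K).
\]
If $a_i\in\Gamma$ and $a_j=E(a_i)$, then $Da_j=a_jDa_i$ and $\delta\alpha_j=\alpha_j\delta\alpha_i$, so $\epsilon(a_j)=E(\alpha_i)\epsilon(a_i)$. Thus the gradient at $\alpha$ of every equation of $a$ kills the vector $\epsilon(a)$.

The $u$-components of this vector vanish because $\partial_uf(c')$ is invertible. Its $t$-components are $\delta\tau-g_t(\alpha)=0$. Its $z$-components then vanish because $\partial_zh(\alpha)$ is invertible.
\end{proof}

\section{Model-complete theories of exponential fields}

\subsection{The real and $p$-adic numbers}
An uncountable second-countable field satisfying $\IFT$ satisfies $\NC$. Indeed, its Khovanskii sets are discrete and hence countable, as noted in \cite[Remark 3.20]{PR}. Both schemes pass to elementarily equivalent fields.

This applies to $(\IR,\exp)$. It also applies to $\IQ_p$ and $\IC_p$ with $\exp$ defined on $p\Oo$, where $\Oo$ is the valuation ring (on $4\Oo$ if $p=2$). We use this rescaling of $\exp(px)$ so that formal and analytic derivatives agree. Theorem \ref{main} therefore gives the model companion for $\IR$ and for $\IC_p$, whose theories are model-complete by \cite{W} and \cite{M} (see \cite[Section 5]{PR}). For $\IQ_p$, the model-completeness result of \cite{M} uses further function symbols. These lie outside the language of \cite[Theorem 4.4]{PR}, and we do not treat them.

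\subsection{Fields without flat functions}
We use one instance of $\LFF$ \cite[Definition 3.18]{PR}:
\begin{quote}
if a definable $g\colon K^n\to K$ has differential zero everywhere, then its zero set is open.
\end{quote}
This is the case of the ideal $(g)$ in the ring $\IZ[g]$. Here $C^\infty$ has its ordinary meaning, namely that all iterated derivatives exist and are continuous.

A $V$-topology is \emph{t-henselian} if, for each $n\geq 1$, every polynomial $X^{n+1}+X^n+\sum_{i<n}a_iX^i$ with sufficiently small $a_i$ has a root. This follows from $\IFT$, applied at the simple root $-1$. We quote three results.
\begin{itemize}
\item A field that is not separably closed has at most one t-henselian topology \cite[Section 7]{PZ}. For a real closed field, it is the order topology.
\item If the field is neither separably closed nor real closed, such a topology is induced by a definable valuation \cite[Theorem 5.2]{JK}.
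\item A definably complete expansion of an ordered field is not the image of a definable discrete set under a definable map \cite{Fo}.
\end{itemize}

\begin{proposition}\label{flat}
Let $K$ be a topological $\La$-field with a $V$-topology, satisfying $\IFT$ and $\LFF$. If $K$ is algebraically closed, assume that a definable valuation induces the topology. Then $K$ satisfies $\NC$.
\end{proposition}

\begin{proof}
By the first two results, the topology comes from a definable order or a definable valuation. Write $|\cdot|$ for the absolute value, or for the valuation in multiplicative notation, and $\|\cdot\|$ for the maximum norm.

Suppose that $\NC$ fails. A Khovanskii set becomes closed when we add a coordinate for the inverse of its Jacobian determinant. Padding with zeros and taking a finite union, we obtain a definable closed discrete set $Y\subseteq K^n$ with projection $K$. In the ordered case, the third result shows that $K$ has a definable gap. So there is a definable convex symmetric clopen neighbourhood $B\subseteq(-1,1)$ of $0$. In the valued case, let $B$ be the valuation ring.

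We first define a locally constant map $\phi\colon K^n\to K^n$ that fixes $Y$ pointwise. In the valued case, put $\phi(y)=d$ if some ball around $y$ meets $Y$ exactly in $\{d\}$, and $\phi(y)=0$ otherwise. Balls that meet are nested. So $\phi$ is well defined, and it is constant on each ball containing at most one point of $Y$.

In the ordered case, for $d\in Y$ put
\[
I_d:=\{s\in K: 3|s|\le\|d-d'\|\text{ for all }d'\in Y\setminus\{d\}\}.
\]
If $I_d$ has a supremum $r$ in $K$, shrink it to $rB$; otherwise it is already clopen. The boxes $d+I_d^n$ are clopen and disjoint. If the boxes of $d\neq d'$ both come within $\eta$ of a point $y$, then $\|d-d'\|\le6\eta$, so $d$ and $d'$ are within $3\eta$ of $y$. This is impossible for small $\eta$, so the family of boxes is locally finite. Put $\phi=d$ on the box of $d$, and $\phi=0$ elsewhere.

As $Y$ is unbounded, for some $i$ it has points $d$ with $|d_i|=\|d\|$ arbitrarily large. Let $\psi=\phi_i^{-5}$, with value $0$ where $\phi_i=0$. Define
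\[
g(y,s):=\begin{cases}\psi(y/s)&\text{if }s\ne0\text{ and }\psi(y/s)\in s^2B,\\ 0&\text{otherwise.}\end{cases}
\]
Then $g$ is locally constant where $s\ne0$, and $|g(y,s)|\le|s|^2$ everywhere. So its differential is zero everywhere. It vanishes at the origin. But for large $d$ as above, $g(d/d_i^2,1/d_i^2)=d_i^{-5}\ne0$, and these points approach the origin. This contradicts $\LFF$.
\end{proof}

\subsection{An analytic counterexample}\label{counter}
Let $K=\IC((X))$, with valuation ring $\Oo$ and maximal ideal $\mm$. Both $\IR$ and $\mm$ have dimension $2^{\aleph_0}$ over $\IQ$, so there is an additive bijection $\lambda\colon\IR\to\mm$. Put
\[
J:=\{r+is+\lambda(s): r,s\in\IR\}.
\]
Then $\Oo=J\oplus\mm$. Also $\Oo=J+iJ$, because this group contains $\IR+i\IR$ and therefore $\lambda(\IR)$. Define $E$ on $\Oo$ by $E(j+\varepsilon)=\exp(\varepsilon)$, for $j\in J$ and $\varepsilon\in\mm$. This is a locally analytic homomorphism with kernel $J$, and $E'=E$. Since $K$ is complete, it satisfies the analytic implicit function theorem, and hence $\IFT$.

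Every $x\in K$ has a \emph{code}, that is, a tuple $(y_1,\dots,y_4)$ with
\[
E(y_1)=\dots=E(y_4)=1,\qquad (y_3+iy_4)\,x=y_1+iy_2,\qquad y_3+iy_4\ne0 .
\]
These conditions define a Khovanskii set, so $\NC$ fails.

Let $\La$ have a relation symbol for every subset of every $K^n$ that is invariant under translation by $\mm^n$, and let $T$ be the theory of $K$. In each model of $T$, the valuation is definable and all these relations are clopen. So $T$ is a theory of topological $\La$-fields with a definable $V$-topology, and its models satisfy $\IFT$.

The theory $T$ is model-complete, because every set $S\subseteq K^n$ is existentially definable without parameters. To see this, let $S'\subseteq J^{4n}$ be the set of coordinatewise codes of points of $S$. Since $J\cap\mm=0$, a point lies in $S$ exactly when it has a code in the relation $S'+\mm^{4n}$. The parameter $i$ can be eliminated, as it is the only square root of $-1$ in the relation $i+\mm$.

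In any model of $T$, an $E$-derivation kills $i$ and the kernel of $E$. Every element has a code, so the derivation is zero. By Lemma \ref{equiv}, $\DL$ requires a solution of $\delta t=1$. Hence $T_\delta\cup\DL$ is inconsistent.

This refutes \cite[Lemma 3.21 and Theorem 4.6]{PR}. It also refutes the last assertion of \cite[Theorem 4.4]{PR} under the hypothesis $\IFTan$, when that hypothesis is checked in one complete model, as in \cite[Section 5]{PR}.

\end{document}
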